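\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,paralist}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dc}{\mathrm{dc}}
\newcommand{\alg}[1]{\begin{center}\fbox{\begin{minipage}{0.94\textwidth}#1\end{minipage}}\end{center}}

\title{Sampling Arbitrary Motifs at the Decomposition Cost\\ Without Counting First}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of sampling a uniform copy of a fixed motif $H$ from a graph accessed by degree, neighbor, pair and uniform edge queries. Biswas, Eden and Rubinfeld bounded its query complexity by the \emph{decomposition cost} of $H$, up to a factor of $\log n\log\log n$. Their proof relies on an approximate star-counting algorithm and on an earlier odd-cycle sampler.

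We give a short proof that relies on no earlier result and reduces the overhead to $\log n$. The main point is that stars need not be counted: a rejection sampler whose degree cap decreases like $1/t$ succeeds before the cap becomes too small. Like the original analysis, ours starts from a constant-factor estimate of the number of edges. We show that the bound fails without information on this number.

Finally, we derive the matching lower bound in the sublinear range from one construction and a union bound.
\end{abstract}

\section{Introduction}

Drawing a random copy of a small motif $H$ from a large graph $G$ is a basic task for sublinear-time algorithms. We work in the \emph{augmented query model} of~\cite{ABG}, which provides uniform edge samples as well as degree, neighbor and pair queries. Throughout, $G$ has $n$ vertices, $m$ oriented edges and $\bar h\geq 1$ copies of $H$. The motif is fixed, and hidden constants may depend on it.

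\textbf{A decomposition into odd cycles and stars.}
A \emph{decomposition} of $H$ is a collection $D=\{C_1,\dots,C_r\}$ of vertex-disjoint subgraphs that cover $V(H)$, each an odd cycle $O_k$ or a star $S_p$ with $p\geq1$ petals. Its value is the sum of $k/2$ over the cycles and $p$ over the stars. It is \emph{optimal} if it attains the minimum value, denoted $\rho(H)$. Using such decompositions, Assadi, Kapralov and Khanna~\cite{AKK} approximated $\bar h$, and Fichtenberger, Gao and Peng~\cite{FGP} sampled a uniform copy, with $\tilde O(m^{\rho(H)}/\bar h)$ queries. Biswas, Eden and Rubinfeld~\cite{BER} then obtained a bound in terms of the actual numbers of cycles and stars in $G$. Their theorem is the subject of this paper.

\subsection{Our results}

\subsubsection{An algorithm for sampling arbitrary motifs}

\begin{notation}[Counts and costs~\cite{BER}]
Let $\bar o_k$ be the number of $k$-cycles in $G$, let $\bar s_p=\sum_v\binom{d(v)}{p}$, and let $\bar c_i$ be the count that corresponds to $C_i$. Put
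\[
\cost(O_k)=\frac{m^{k/2}}{\bar o_k},\qquad
\cost(S_p)=\min\left\{\frac{m\,n^{p-1}}{\bar s_p},\frac{m}{\bar s_p^{1/p}}\right\}.
\]
The \emph{decomposition cost} is
$\dc(G,H,D)=\max_i\cost(C_i)\cdot\big(\prod_i\bar c_i\big)/\bar h$.
\end{notation}

The following is the main theorem of~\cite{BER} (Theorem~1.5 in the arXiv version), with $\log n$ in place of $\log n\log\log n$.

\begin{theorem}\label{thm:ub}
Fix a motif $H$, a decomposition $D$ of $H$ and a constant $c>0$. There is an algorithm that, given $n$, a number $\hat m\in[m,2m]$ and query access to $G$, returns a copy of $H$. With probability at least $1-n^{-c}$ the copy is uniformly distributed; that is, every copy is returned with probability at least $(1-n^{-c})/\bar h$. The expected number of queries is
\[
O\big(\min\{\dc(G,H,D),\,m\}\cdot\log n\big).
\]
\end{theorem}

\textbf{The estimate $\hat m$.}
The statement in~\cite{BER} does not mention $\hat m$. Their algorithm computes it in its first step, with $\tilde O(n/\sqrt m)$ queries~\cite{GR}, and their analysis does not charge for that step. We start from the output of the same step. This convention cannot be dropped: Appendix~\ref{app:m} shows that, even for triangles, the bound is false if the algorithm is given only $n$ and is charged for every query.

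\textbf{Comparison to previous proofs.}
The proof in~\cite{BER} counts first and samples afterwards. It runs the star estimator of~\cite{ABG}, which rests on a variance bound and a search over guesses. It amplifies the result by taking medians, and converts it into a degree cap for rejection sampling. Star counting has since been simplified~\cite{ELRR}, and degree moments can now be estimated without advice~\cite{FS}, but substituting these results would still leave a counting stage. We remove that stage. The resulting star sampler is a single loop, analyzed by adding up its success probabilities.

For odd cycles, \cite{BER} invokes the sampler of~\cite{FGP}. That sampler has a low-degree case and a high-degree case, which are balanced using the exact value of $m$. Ours has one case and needs only $\hat m$. The outer loop that assembles the components is that of~\cite{BER}.

\subsubsection{Lower bound for sampling general motifs}

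We also reprove the decomposition-optimality of the bound~\cite[Theorem~1.6]{BER} for costs up to $m$. As in the original construction, the parameters are matched up to constant factors.

\begin{theorem}\label{thm:lb}
Let $D$ be a collection of odd cycles and stars with at least one cycle. There is a connected motif $H_D$, with $D$ as an optimal decomposition, such that the following holds whenever $1\leq x\leq m\leq n^2$. There is a family of graphs with $\Theta(n)$ vertices, $\Theta(m)$ edges and decomposition cost $\Theta(x)$ such that finding a copy of $H_D$ in a uniformly chosen member, with probability at least $2/3$, takes at least $x/3$ queries in expectation.
\end{theorem}

The proof uses no communication complexity. We do not treat costs above $m$, or the refinement in which each component count is prescribed~\cite[Theorem~1.7]{BER}.

\subsection{Organization of the paper}
Section~\ref{sec:prel} fixes notation and Section~\ref{sec:overview} explains the ideas. Theorem~\ref{thm:ub} is proved in Section~\ref{sec:ub}, and Theorem~\ref{thm:lb} in Section~\ref{sec:lb}. Related work and the origins of the techniques are discussed in Appendix~\ref{app:related}.

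\section{Preliminaries and Notation}\label{sec:prel}

The graph $G=(V,E)$ is simple, $V=[n]$, and $m=\sum_v d(v)$. We write $|H|$ for the number of vertices of $H$. An \emph{embedding} is an injective map $V(H)\to V$ that sends edges to edges. Every copy of $H$ is the image of exactly $|\mathrm{Aut}(H)|$ embeddings.

\textbf{The augmented query model.}
One query returns the degree of a vertex, or its $i$th neighbor, or whether two vertices are adjacent, or a uniform oriented edge. The \emph{tail} (first endpoint) of a uniform edge equals $v$ with probability $d(v)/m$.

\begin{definition}
A random element of a finite set $\mathcal X$ is \emph{$\delta$-uniform} if it takes every value with probability at least $(1-\delta)/|\mathcal X|$. Equivalently, it is drawn uniformly with probability $1-\delta$, and from some other distribution on $\mathcal X$ otherwise.
\end{definition}

\textbf{Repeating until success.}
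Suppose an attempt makes $Q$ queries in expectation and succeeds with probability $\sigma$. Repeating it independently until it succeeds costs $\sum_{i\geq0}(1-\sigma)^iQ=Q/\sigma$ expected queries. The result is distributed as one attempt conditioned on success.

\textbf{Parameters.}
We set
\[
\delta=\frac{n^{-|H|-c}}{|H|+1},\qquad L=\big\lceil 2^{|H|}\ln(1/\delta)\big\rceil=O(\log n).
\]
Then each of $\exp(-L/2^{|H|})$, $1/L!$ and $n^2e^{-L}$ is at most $\delta$.

\section{Overview of Our Results and Techniques}\label{sec:overview}

\textbf{Stars.}
The center of a $p$-star should be drawn with probability proportional to $d(v)^p$. As in~\cite{BER}, we draw a tail $v$ and accept it with probability $(d(v)/\Delta)^{p-1}$. This gives the same distribution for \emph{every} cap $\Delta$ that bounds the degrees, so the cap is free to change from step to step. At step $t$ we use $\Delta=L\hat m/t$, or $n$ if that is smaller. Before the cap can fall below the degree $d$ of some vertex, it spends about $Lm/d$ steps between $2d$ and $d$. During these steps that vertex alone is drawn about $L$ times, and each time it is accepted with constant probability. So the sampler stops, with high probability, while the cap is still valid.

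\textbf{Odd cycles.}
Uniform edges supply all vertices of the cycle but one. The missing vertex can be taken to be a neighbor of the cycle's lowest-degree vertex $u$, which leaves at most $\sqrt m$ candidates. We probe each neighbor of $u$ with probability $1/\sqrt{\hat m}$, so that with high probability at most $L$ candidates are found. We put them in $L$ slots and open a random slot. All candidates then have essentially the same chance, whatever the degree of $u$.

\textbf{Lower bound.}
We blow up the motif and hide the edges that correspond to one of its cycle edges. The cycle vertices of the motif are chosen to form a clique, which forces every copy to use a hidden edge.

\section{Upper Bounds for Sampling Arbitrary Motifs}\label{sec:ub}

\subsection{A star sampler}

\alg{\textsf{Star}$(p)$
\begin{compactenum}
\item For $t=1,2,\dots$, until a vertex is accepted: draw an edge, and let $v$ be its tail. If $d(v)\geq p$, accept $v$ with probability $\min\{1,(d(v)/\Delta_t)^{p-1}\}$, where $\Delta_t=\min\{n,L\hat m/t\}$.
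\item Return $v$ and $p$ independent uniform neighbors of $v$.
\end{compactenum}}

Let $\mathcal X(S_p)$ be the set of tuples $(v,w_1,\dots,w_p)$ in which $d(v)\geq p$ and the $w_i$ are neighbors of $v$, not necessarily distinct. Its size is $\mu=\sum_{v:\,d(v)\geq p}d(v)^p$. Since $(d/p)^p\leq\binom dp\leq d^p$ for $d\geq p$, we have $\bar s_p\leq\mu\leq p^p\bar s_p$.

\begin{lemma}\label{lem:star}
If $\bar s_p\geq1$, then \textsf{Star}$(p)$ returns a $\delta$-uniform element of $\mathcal X(S_p)$, using $O(L\cdot\cost(S_p))$ expected queries.
\end{lemma}

\begin{proof}
Let $\lambda=\mu^{1/p}$ and $\tau=L\hat m/\lambda$. Then $\max_v d(v)\leq\lambda\leq m$, and so $\tau\geq L$.

For $t\leq\tau$ we have $\Delta_t\geq\min\{n,\lambda\}\geq\max_v d(v)$. Step $t$, if reached, therefore accepts each $v$ of degree at least $p$ with probability $d(v)^p/(m\Delta_t^{p-1})$. Hence, conditioned on stopping by time $\tau$, the center is $v$ with probability $d(v)^p/\mu$, and the output is uniform in $\mathcal X(S_p)$.

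For $t\geq\tau/2$ we have $\Delta_t\leq2\lambda$, so step $t$ accepts with probability at least
\[
\frac{\mu}{m(2\lambda)^{p-1}}=\frac{\lambda}{2^{p-1}m}\geq\frac{L}{2^{p-1}\tau}.
\]
At least $\tau/4$ steps lie in $[\tau/2,\tau]$. Thus the loop passes time $\tau$ with probability at most $\exp(-L/2^{p+1})\leq\delta$, and the output is $\delta$-uniform.

The same inequality bounds the expected number of steps by $O(\tau)=O(Lm/\bar s_p^{1/p})$. Since $\Delta_t\leq n$, every step also accepts with probability at least $\mu/(mn^{p-1})$, which gives the bound $mn^{p-1}/\bar s_p$.
\end{proof}

\subsection{An odd-cycle sampler}

Write $u\prec w$ if $(d(u),u)$ precedes $(d(w),w)$ lexicographically, and let $d^+(u)$ be the number of neighbors $w$ of $u$ with $u\prec w$. Each of them has degree at least $d(u)\geq d^+(u)$, so
\begin{equation}\label{eq:forward}
d^+(u)\leq\sqrt m .
\end{equation}

\alg{\textsf{Cycle}$(k)$: repeat the following attempt until it returns.
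\begin{compactenum}
\item Draw $(k-1)/2$ edges $(v_1,v_2),\dots,(v_{k-2},v_{k-1})$. Fail if $v_2\prec v_1$.
\item Probe each position in the adjacency list of $v_1$ independently with probability $1/\sqrt{\hat m}$. List, in order, the probed neighbors $w$ with $v_1\prec w$.
\item Choose $j\in[L]$ uniformly and let $v_k$ be the $j$th listed vertex. Fail if there is none.
\item If $(v_1,\dots,v_k)$ traverses a $k$-cycle whose $\prec$-least vertex is $v_1$, return a uniform cyclic shift of it.
\end{compactenum}}

Let $\mathcal X(O_k)$ be the set of the $2k\bar o_k$ tuples that traverse a $k$-cycle of $G$.

\begin{lemma}\label{lem:cycle}
If $\bar o_k\geq1$, then \textsf{Cycle}$(k)$ returns a $\delta$-uniform element of $\mathcal X(O_k)$, using $O(L\cdot\cost(O_k))$ expected queries.
\end{lemma}

\begin{proof}
Fix one of the $2\bar o_k$ tuples $(v_1,\dots,v_k)$ that pass Step~4. Step~1 produces its first $k-1$ vertices with probability $m^{-(k-1)/2}$, and Step~2 then lists $v_k$ with probability $1/\sqrt{\hat m}$. Independently, by~\eqref{eq:forward}, the probability that $L$ or more earlier positions are listed is at most
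\[
\binom{d^+(v_1)}{L}\hat m^{-L/2}\leq\frac1{L!}\leq\delta .
\]
If fewer are listed, Step~3 picks $v_k$ with probability $1/L$. So an attempt produces the tuple with probability between $(1-\delta)\alpha$ and $\alpha$, where $\alpha=1/(Lm^{(k-1)/2}\sqrt{\hat m})$. The successful tuple is therefore $\delta$-uniform among the $2\bar o_k$ possibilities, and its random shift is $\delta$-uniform in $\mathcal X(O_k)$.

The expected number of attempts is $O(1/(\alpha\bar o_k))=O(L\cdot\cost(O_k))$. Each makes $O(1)$ expected queries, since by~\eqref{eq:forward} its expected number of probes is
\[
\sum_u\frac{d^+(u)}{m}\cdot\frac{d(u)}{\sqrt{\hat m}}\leq\sum_u\frac{d(u)}m=1.\qedhere
\]
\end{proof}

\subsection{General motif sampler}

\alg{\textsf{Motif}$(H,D)$: repeat the following round until it returns.
\begin{compactenum}
\item Call \textsf{Star} or \textsf{Cycle} once for each component of $D$. Together the results define a map $\varphi:V(H)\to V$.
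\item Test by pair queries whether $\varphi$ is an embedding. If so, return the copy $\varphi(H)$.
\end{compactenum}}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
View $\mathcal X=\prod_i\mathcal X(C_i)$ as a set of maps $V(H)\to V$. It contains all $F=\bar h\,|\mathrm{Aut}(H)|$ embeddings, and its size $Z$ satisfies $Z\leq n^{|H|}$ and $Z=O(\prod_i\bar c_i)$. By Lemmas~\ref{lem:star} and~\ref{lem:cycle}, $\varphi$ is $r\delta$-uniform in $\mathcal X$. So a round succeeds with probability between $(1-r\delta)F/Z$ and $F/Z+r\delta$.

By the lower estimate, the total number $Q$ of queries satisfies
\[
\mathbb E[Q]=O\big(L\max_i\cost(C_i)\cdot Z/F\big)=O\big(L\cdot\dc(G,H,D)\big).
\]
By the upper estimate, each embedding is the final one with probability at least
\[
\frac{(1-r\delta)/Z}{F/Z+r\delta}\geq\frac{1-2r\delta Z}{F}.
\]
As $2r\leq|H|$, each copy is returned with probability at least $(1-|H|\delta n^{|H|})/\bar h$.

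To obtain the minimum with $m$, interrupt the algorithm if it reaches $L\hat m$ queries. Draw new edges until there have been at least $L\hat m$ draws and the drawn edges contain a copy of $H$. Read the union $G'$ of the connected components of all vertices seen so far. This takes $O(Lm)$ expected queries, because the edges of a fixed copy all appear within $O(m)$ expected draws. Now resume the run, answering its queries from $G'$ at no cost. Since $G'$ contains a copy of $H$, the run returns a copy with probability one. The expected number of queries is now
\[
O\big(\mathbb E[\min\{Q,L\hat m\}]\big)=O\big(L\min\{\dc(G,H,D),m\}\big).
\]
The simulation is exact unless $G'$ misses an edge of $G$, which has probability at most $me^{-L}\leq\delta$. Each copy thus loses probability at most $\delta\leq\delta n^{|H|}/\bar h$, and is still returned with probability at least $(1-n^{-c})/\bar h$.
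\end{proof}

\section{Lower Bounds}\label{sec:lb}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
\textbf{Constructing the motif.}
Start from the components of $D$. Turn all $\kappa\geq3$ cycle vertices into a clique, and join the center of each star to one fixed cycle vertex. Call the result $H=H_D$. Give weight $1/2$ to cycle vertices, $1$ to petals and $0$ to centers. The two ends of any edge weigh at most $1$ together, so any $O_k$ in $H$ weighs at most $k/2$ and any $S_p$ at most $p$. Every decomposition therefore has value at least the total weight, which is the value of $D$. So $D$ is optimal.

\textbf{Constructing the family.}
Put
\[
N=4|H|\lceil\sqrt m\,\rceil,\qquad y=\min\{n,m\},\qquad z=\lceil m/y\rceil,\qquad t=\lceil m/x\rceil,
\]
so that $z\leq N=O(y)$. Replace each cycle vertex of $H$ by an independent class of size $N$, each center by one of size $z$, and each petal by one of size $y$. Replace edges by complete bipartite graphs, except between two chosen cycle classes $A=\{a_i\}$ and $B=\{b_j\}$. Add sets $A'=\{a'_i\}$ and $B'=\{b'_j\}$ of size $N$. Given $T\subseteq[N]^2$, add for each pair $(i,j)$ the edges
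\[
a_ib_j,\ a'_ib'_j\quad\text{if }(i,j)\in T,\qquad\qquad
a_ib'_j,\ a'_ib_j\quad\text{if }(i,j)\notin T.
\]
These edges occupy position $j$ in the lists of $a_i,a'_i$ and position $i$ in the lists of $b_j,b'_j$. Finally, add $n$ isolated vertices and, if $\kappa>3$, a disjoint $K_{N,N,N}$. The resulting graph $G_T$ has $\Theta(n)$ vertices and $\Theta(m)$ edges. The family consists of all $G_T$ with $|T|=t$.

\textbf{The decomposition cost.}
All degrees are $O(y)$, so each $S_p\in D$ has $my^{p-1}\leq zy^p\leq\bar s_p=O(my^{p-1})$. Its cost is $O(1)$, whether $y=n$ or $y=m$. By~\eqref{eq:forward} we have $\bar o_k=O(m^{k/2})$, so cycles have cost $\Omega(1)$. If $\kappa=3$ there is only one cycle in $D$. If $\kappa>3$, the graph $K_{N,N,N}$ makes $\bar o_k=\Theta(m^{k/2})$ for every $O_k\in D$. In both cases
\[
\max_i\cost(C_i)\cdot\prod_{O_k\in D}\bar o_k=\Theta(m^{\kappa/2}).
\]
Vertices of $A'$, $B'$ and the star classes have independent neighborhoods, and $K_{N,N,N}$ contains no $K_4$. Hence every $\kappa$-clique has one vertex in each cycle class, and uses an edge $a_ib_j$ with $(i,j)\in T$. There are $tN^{\kappa-2}$ such cliques. Each extends to a copy of $H$ by any choice of one vertex from each remaining class. Conversely, a copy is determined up to $O(1)$ choices by its clique and its stars. Thus $\bar h=\Theta(tN^{\kappa-2}\prod_{S_p\in D}\bar s_p)$, and $\dc(G_T,H,D)=\Theta(m/t)=\Theta(x)$.

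\textbf{Proving the lower bound.}
Degrees do not depend on $T$, so an edge query is a neighbor query at a random position whose distribution does not depend on $T$. Fix these positions and the algorithm's coins. Each answer now depends on the membership in $T$ of at most one pair. Run the algorithm on $G_\emptyset$ for at most $x$ queries. Let $R$ consist of the pairs consulted, together with the pairs $(i,j)$ for which $a_ib_j$ is an edge of the proposed copy, if there is one. Then $|R|\leq x+|H|^2$.

If $T\cap R=\emptyset$, the run on $G_T$ is identical and finds no copy within $x$ queries. For a uniform $T$ of size $t$,
\[
\Pr[T\cap R\neq\emptyset]\leq\frac{(x+|H|^2)\,t}{N^2}\leq\frac{2(1+|H|^2)}{16|H|^2}<\frac13 .
\]
An algorithm that succeeds with probability $2/3$ therefore makes more than $x$ queries with probability at least $1/3$.
\end{proof}

\appendix

\section{Related Work}\label{app:related}

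Rejection against a fixed degree cap, and sampling each component to completion before testing for $H$, are both due to Biswas, Eden and Rubinfeld~\cite{BER}. Our decreasing cap is a relative of the geometric searches used in counting algorithms~\cite{GR,ABG,ELRS}. The difference is that no guess is ever tested and no estimate is produced. Eden, Levi, Ron and Rubinfeld~\cite{ELRR} give simplified star algorithms in the model without edge samples; their final sampler first runs an approximate counter. Fan and Shin~\cite{FS} estimate degree moments from edge samples with no advice. The preprint~\cite{Pow} studies exact sampling from a normalized power of a distribution given only by samples. For the distribution of tails, this is the problem of choosing a star's center. We have degree queries and $\hat m$, and can tolerate a small error, so plain rejection suffices.

Ordering vertices by degree goes back to Chiba and Nishizeki~\cite{CN}. Inequality~\eqref{eq:forward} and the idea of examining about $d(u)/\sqrt m$ neighbors appear in the triangle counter of Eden, Levi, Ron and Seshadhri~\cite{ELRS}. Assadi, Kapralov and Khanna~\cite{AKK} combined them with uniform edges to count odd cycles. Our \textsf{Cycle} turns that approach into a sampler by means of the $L$ slots. Reading the graph and continuing from memory appears in~\cite{FGP}.

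The degree-preserving switch in Section~\ref{sec:lb} is the one used by Eden and Rosenbaum~\cite{ER} and in~\cite{BER}. Hiding a clique, as we do below, is also a standard device~\cite{GR,ELRS}.

\section{Information on the Number of Edges Is Necessary}\label{app:m}

This appendix only explains the hypothesis on $\hat m$. It is not used in either proof above.

\begin{proposition}
Let $H$ be a triangle. No algorithm that is given only $n$ returns an $o(1)$-uniform triangle, in every graph that has one, with $\dc(G,H,\{O_3\})\cdot(\log n)^{O(1)}$ expected queries.
\end{proposition}

\begin{proof}
Let $a\to\infty$, $d=a^2$ and $n=a^7$. The graph $G_0$ has $a$ disjoint cliques of size $d$, so its decomposition cost is $\Theta(\sqrt a)$. The graph $G_1$ has $a^3$ such cliques and one large clique of size $ad$. The large clique holds at least half of the triangles of $G_1$, and at most a $2/a$ fraction of its edges. Pad both graphs to $n$ vertices with isolated vertices, and randomize the labels and the order of each adjacency list.

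We compare both graphs with the following ideal oracle. An edge query opens a new group, consisting of two random unused labels. A new neighbor query at a grouped label, with index below $d$, adds a random unused label to its group. Repeated neighbor queries get the same answer. Grouped labels have degree $d-1$, and two of them are adjacent exactly when they share a group. A label that the algorithm names before receiving it is isolated.

In either graph, the cliques hit by successive edge queries are independent. Draw them in advance, independently of the ideal run, and expose the labels and lists as needed. For $Q=O(a^{2/3})$ queries, the real and ideal runs can then be coupled to agree unless one of the following occurs.
\begin{compactitem}
\item An edge query hits the large clique. This has probability $O(Q/a)$.
\item A newly named label is not isolated. This has probability $O(Q/a^2)$.
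\item An edge query or a new neighbor query returns a vertex already seen. This has probability $O(Q^2/d)$.
\item A pair query involves two different groups that lie in the same clique. Since the ideal run is independent of the cliques drawn, this has probability $O(Q/a)$.
\end{compactitem}
These probabilities sum to $o(1)$.

Suppose the algorithm exists, and let it finish by querying the degrees of its output. By Markov's inequality, on $G_0$ it stops within $a^{2/3}$ queries and outputs vertices of degree $d-1$, with probability $1-o(1)$. By the coupling it does the same on $G_1$. But on $G_1$ it must output a triangle of the large clique with probability at least $1/2-o(1)$, a contradiction.
\end{proof}

\end{document}
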